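\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{intro}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}

\title[$\delbar$-Harmonic forms in arbitrary dimension]{$\delbar$-Harmonic forms on almost-Hermitian manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tardini and Tomassini proved that on a compact locally conformally almost-K\"ahler $4$-manifold $h^{1,1}_{\delbar}$ is $b_-+1$ or $b_-$, according to whether the Lee form is exact or not. We extend this dichotomy to harmonic $(k,k)$-forms in dimension $4k$ and to complete Gauduchon metrics. Then, for any non-degenerate $2$-form on a compact manifold, we compute all the Hodge numbers of a generic compatible almost-complex structure. In dimension at least $6$ the exceptional structures have infinite codimension, and the result holds for the whole conformal class. Examples on nilmanifolds show that $h^{1,1}_{\delbar}$ in dimension $4$ is the only non-trivial Hodge number of locally conformally almost-K\"ahler manifolds for which genericity can be dropped.
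\end{abstract}

\maketitle

\section{Introduction}

Let $(X,J)$ be a compact almost-complex manifold of dimension $2n$. A Hermitian metric, identified with its fundamental form $\omega$, determines the elliptic operator
$$
\Delta_{\delbar}=\delbar\delbar^*+\delbar^*\delbar .
$$
Its kernel on $(p,q)$-forms is denoted by $\cH^{p,q}_{\delbar}$ and has finite dimension $h^{p,q}_{\delbar}$. If $J$ is not integrable, these numbers can behave wildly. Solving a problem of Kodaira and Spencer \cite[Problem 20]{hirzebruch}, Holt and Zhang \cite{holt-zhang} showed that $h^{0,1}_{\delbar}$ can change with the metric, and that it is unbounded among almost-K\"ahler structures on the Kodaira--Thurston manifold.

One number behaves much better. Building on the almost-K\"ahler case in \cite{holt-zhang}, Tardini and Tomassini \cite{TT} proved that in dimension $4$
\begin{equation}\label{eq:TT}
h^{1,1}_{\delbar}=
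\begin{cases}
b_-+1 & \text{if $\omega$ is globally conformally almost-K\"ahler,}\\
b_- & \text{if $\omega$ is strictly locally conformally almost-K\"ahler.}
\end{cases}
\end{equation}
Holt \cite{holt} showed that no other value occurs for any Hermitian metric on a compact $4$-manifold, and asked whether the value $b_-+1$ characterizes the first case. Piovani and Tomassini \cite{piovani-tomassini} found counterexamples. In higher dimension, the coefficient of $\omega^p$ in a harmonic $(p,p)$-form on a compact almost-K\"ahler manifold is constant, by Cattaneo, Tardini and Tomassini \cite{CTT} for $p=1$ and by Holt and Piovani \cite{holt-piovani} in general. The behaviour of Hodge numbers in higher dimension is raised as a problem in Zhang's survey \cite{zhang}. We address the following two questions.
\smallskip

\noindent{\bf Question I} {\em Does the dichotomy in \eqref{eq:TT} persist in higher dimension, or without compactness?}
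\smallskip

\noindent{\bf Question II} {\em In which dimensions and bidegrees is there a formula like \eqref{eq:TT} for $h^{p,q}_{\delbar}$?}
\smallskip

On a non-compact manifold, harmonic forms are understood to be square integrable. In dimension $4k$ we put
$$
\cH^{k,k}_0:=\{\psi\in\cH^{k,k}_{\delbar}\;:\;\psi\wedge\omega^k=0\}.
$$
For $k=1$ this is the space of anti-self-dual harmonic forms. Our answer to Question I is the following, see Theorem \ref{thm:trace}.

\begin{intro}\label{A}
Let $(X,J,\omega)$ be a locally conformally almost-K\"ahler manifold of dimension $4k$, whose metric is complete and Gauduchon. If $d\omega=0$ and the volume is finite, then $\cH^{k,k}_{\delbar}=\C\,\omega^k\oplus\cH^{k,k}_0$. Otherwise $\cH^{k,k}_{\delbar}=\cH^{k,k}_0$.

In particular, for every locally conformally almost-K\"ahler metric on a compact $X^{4k}$, we have $h^{k,k}_{\delbar}=\dim\cH^{k,k}_0+1$ in the globally conformal case and $h^{k,k}_{\delbar}=\dim\cH^{k,k}_0$ in the strict case.
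\end{intro}

For $k=1$ and $X$ compact this is \eqref{eq:TT}, and the compact globally conformal case follows from \cite{holt-piovani}. No bound on the curvature, the Lee form or the Nijenhuis tensor is assumed.

For Question II, let $\omega$ be any non-degenerate $2$-form on a compact manifold, and let $\cJ(\omega)$ be the space of compatible almost-complex structures with the $\mathcal C^\infty$ topology. We say that a subset of $\cJ(\omega)$ has \emph{infinite codimension} if, for every compact manifold $T$, it is avoided by a residual set of the smooth families $(J_t)_{t\in T}$. In particular its complement is dense. We prove the following, see Theorems \ref{thm:generic} and \ref{thm:dim4}.

\begin{intro}\label{B}
Let $\omega$ be a non-degenerate $2$-form on a compact manifold of dimension $2n\ge6$. For all $J\in\cJ(\omega)$ outside a set of infinite codimension, and every metric $\tilde\omega$ conformal to $\omega$, we have $h^{p,q}_{\delbar}=0$ for $p\ne q$ and, for $0<p<n$,
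$$
h^{p,p}_{\delbar}=
\begin{cases}
1 & \text{if $\tilde\omega$ is almost-K\"ahler,}\\
1 & \text{if $2p=n$ and $\tilde\omega$ is globally conformally almost-K\"ahler,}\\
0 & \text{otherwise.}
\end{cases}
$$
Moreover, every locally conformally almost-K\"ahler metric on $(X,J)$ is conformal to $\omega$.
\end{intro}

\begin{intro}\label{C}
Let $\omega$ be a non-degenerate $2$-form on a compact $4$-manifold. For $J$ in an open dense subset of $\cJ(\omega)$, the Hodge numbers of $(J,\omega)$ are
$$
h^{1,0}_{\delbar}=h^{2,0}_{\delbar}=h^{0,2}_{\delbar}=h^{1,2}_{\delbar}=0,\qquad
h^{0,1}_{\delbar}=h^{2,1}_{\delbar}=\max\Big\{0,\frac{1+b_1-b_+}{2}\Big\},
$$
$$
h^{1,1}_{\delbar}=
\begin{cases}
b_-+1 & \text{if $\omega$ is globally conformally almost-K\"ahler or $b_1=0$,}\\
b_- & \text{otherwise.}
\end{cases}
$$
\end{intro}

Thus, for generic $J$, formula \eqref{eq:TT} extends to the whole Hodge diamond in every dimension, and the locally conformal hypothesis is not needed. Holt's question has a positive answer for generic $J$ when $b_1>0$, and so does its analogue for $h^{k,k}_{\delbar}$ in every dimension $4k\ge8$.

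One would like to have such formulas for \emph{every} $J$, at least for locally conformally almost-K\"ahler metrics. The examples of Section \ref{sec:examples} rule this out in all the non-trivial cases other than \eqref{eq:TT}.

\begin{intro}\label{D}
For every $n\ge2$ there are compact $2n$-manifolds, one with a symplectic form $\omega$ and one with a strictly locally conformally symplectic form $\omega$, on which $h^{p,q}_{\delbar}$ is a non-constant function of $J\in\cJ(\omega)$ for all $(p,q)\ne(0,0),(n,n)$, with the single exception of $n=2$, $p=q=1$.

There is also a compact strictly locally conformally symplectic $2n$-manifold on which $h^{p,q}_{\delbar}$ is unbounded on $\cJ(\omega)$ whenever $q\ge1$ and $p+q\le n-1$.
\end{intro}

The proof of Theorem \ref{A} combines the trace computations of \cite{TT,holt-piovani} with cut-off functions, as in \cite{gaffney} (cf. \cite{hind-tomassini} for $L^2$ theory on almost-Hermitian manifolds). Theorem \ref{B} rests on the classical idea of counting jets of solutions of an overdetermined system, used for instance in \cite{kruglikov-matveev}. For Theorem \ref{C} we vary the kernel of a Dirac operator, in the spirit of \cite{anghel,maier}. An earlier generic vanishing theorem, for anti-invariant cohomology in dimension $4$, is in \cite{TWZZ}. The lattice point mechanism in Theorem \ref{D} is that of \cite{holt-zhang}.

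\section{Preliminaries}

Manifolds are connected, without boundary and of dimension $2n\ge4$. On $(X,J)$ we write $A^{p,q}$ for the smooth sections of $\Lambda^{p,q}$, and $d=\mu+\del+\delbar+\bar\mu$, where $\bar\mu$ has bidegree $(-1,2)$ and is linear over functions. From $d^2=0$ we get $\delbar^2=-\bar\mu\del-\del\bar\mu$.

Let $*$ be the $\C$-linear Hodge operator of a Hermitian metric $\omega$. A $(p,q)$-form $\psi$ is harmonic for the metric $\Phi\omega$, with $\Phi>0$, if it is square integrable and
\begin{equation}\label{eq:harm}
\delbar\psi=0,\qquad \del\big(\Phi^{n-p-q}*\psi\big)=0 .
\end{equation}
Hence $\cH^{p,q}_{\delbar}$ is conformally invariant for $p+q=n$, as observed in \cite{TT}. The map $\psi\mapsto\overline{*\psi}$ identifies $\cH^{p,q}_{\delbar}$ with $\cH^{n-p,n-q}_{\delbar}$; we refer to this as \emph{duality}. If $X$ is compact, functions with $\delbar f=0$ are constant by the maximum principle, so $h^{0,0}_{\delbar}=h^{n,n}_{\delbar}=1$.

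We use the Lefschetz decomposition and Weil's formula \cite{weil}: if $\beta$ is primitive of type $(p,q)$ and $s=p+q$, then
\begin{equation}\label{eq:weil}
*(\beta\wedge\omega^r)=(-1)^{s(s+1)/2}\,i^{p-q}\,\frac{r!}{(n-s-r)!}\;\beta\wedge\omega^{n-s-r}.
\end{equation}
In particular $(\zeta^{1,0}-\zeta^{0,1})\wedge\omega^{n-1}=i(n-1)!*\zeta$ for every $1$-form $\zeta$.

Write
$$
d\omega=\theta\wedge\omega+\nu,
$$
with $\nu$ primitive; $\nu=0$ if $n=2$. The \emph{Lee form} $\theta$ and the form $\nu$ depend only on the $2$-form $\omega$. For $\Phi\omega$ they become $\theta+d\log\Phi$ and $\Phi\nu$. The metric is \emph{locally conformally almost-K\"ahler}, and $\omega$ is \emph{locally conformally symplectic}, if $\nu=0$ and $d\theta=0$. One says \emph{globally} if moreover $\theta$ is exact, and \emph{strictly locally} if it is not. The metric is \emph{Gauduchon} if $d^*\theta=0$. On a compact almost-complex manifold every conformal class contains a Gauduchon metric \cite{gauduchon}.

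Finally, we need Aronszajn's theorem \cite{aronszajn}: a section $s$ which locally satisfies $|\nabla^*\nabla s|\le C(|s|+|\nabla s|)$ and vanishes on a non-empty open set is identically zero. It applies to harmonic forms and to solutions of first order systems of Dirac type.

\section{$\cH^{k,k}_{\delbar}$ on $4k$-dimensional manifolds}

In this section $n=2k$ and $d\omega=\theta\wedge\omega$. We write the Lefschetz decomposition of a $(k,k)$-form as
$$
\psi=f\omega^k+\gamma\wedge\omega^{k-1}+\psi',
$$
where $\gamma$ is a primitive $(1,1)$-form and $\psi'$ collects the remaining terms. Then $\psi\wedge\omega^k=f\omega^n$. Put $d':=d-(k-1)\theta\wedge$.

\begin{lemma}\label{lem:trace}
If $\delbar\psi=0$ and $\del*\psi=0$, then
\begin{equation}\label{eq:trace}
d'(\gamma\wedge\omega^{n-2})=i(n-1)!*(df+kf\theta).
\end{equation}
For $k=1$ the converse also holds.
\end{lemma}

\begin{proof}
Set $\Gamma=\gamma\wedge\omega^{n-2}$ and $\zeta=df+kf\theta$. By \eqref{eq:weil}, $*$ acts on the terms of the Lefschetz decomposition by alternating signs, and $\omega^{k-1}$ annihilates each term of $\psi'$. So
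$$
\psi\wedge\omega^{k-1}=f\omega^{n-1}+\Gamma,\qquad *\psi\wedge\omega^{k-1}=f\omega^{n-1}-\Gamma .
$$
We have $d'(\psi\wedge\omega^{k-1})=d\psi\wedge\omega^{k-1}$, and likewise for $*\psi$. Also $d'(f\omega^{n-1})=\zeta\wedge\omega^{n-1}$. Therefore
\begin{align*}
\delbar\psi\wedge\omega^{k-1}&=\zeta^{0,1}\wedge\omega^{n-1}+(d'\Gamma)^{n-1,n},\\
\del*\psi\wedge\omega^{k-1}&=\zeta^{1,0}\wedge\omega^{n-1}-(d'\Gamma)^{n,n-1}.
\end{align*}
Both vanish if and only if $d'\Gamma=(\zeta^{1,0}-\zeta^{0,1})\wedge\omega^{n-1}$, which is \eqref{eq:trace}.
\end{proof}

\begin{prop}\label{prop:const}
Let $\omega$ be complete and Gauduchon, and let $\psi\in\cH^{k,k}_{\delbar}$. If $k=1$ or $d\theta=0$, then $f$ is constant. If $d\theta=0$, then moreover $f\theta=0$.
\end{prop}

\begin{proof}
Let $(u,\beta)$ be the real or the imaginary part of $(f,-i\Gamma/(n-1)!)$. Then $u$ and $\beta$ are square integrable, and
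$$
d'\beta=*\zeta,\qquad\text{where now }\zeta=du+ku\theta .
$$
Since $(d')^2=-(k-1)d\theta=0$, we get $d'*\zeta=0$. This means that
$$
\int_X\langle du+ku\theta,\;dv+(k-1)v\theta\rangle=0
$$
for every compactly supported function $v$. Take $v=\chi^2u$, where $\chi$ has compact support. Since $d^*\theta=0$, we have $\int\chi^2u\langle du,\theta\rangle=-\frac12\int u^2\langle\theta,d\chi^2\rangle$. It follows that
\begin{equation}\label{eq:I}
I:=\int_X\chi^2\big(|du|^2+k(k-1)u^2|\theta|^2\big)=-\int_Xu\,\langle du+\tfrac12u\theta,\;d\chi^2\rangle .
\end{equation}
If $k\ge2$, the right hand side is at most $CI^{1/2}\|u\,d\chi\|_{L^2}$. If $k=1$, then $I$ does not control $u\theta$. However $du+\frac12u\theta=\frac12(du+\zeta)$, and by Stokes' theorem
$$
\int_Xu\langle\zeta,d\chi^2\rangle=\int_Xu\,d\chi^2\wedge d\beta=\int_Xdu\wedge d\chi^2\wedge\beta .
$$
So in both cases \eqref{eq:I} gives
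$$
I\le C\sup|d\chi|^2\,\big(\|u\|^2_{L^2}+\|\beta\|_{L^2}^2\big),
$$
with $C$ depending only on $k$. By completeness we can let $\chi\to1$ with $0\le\chi\le1$ and $\sup|d\chi|\to0$. Hence $u$ is constant, and $u\theta=0$ if $k\ge2$.

Finally let $k=1$ and $d\theta=0$. Then $d\beta=u*\theta$, so $d*d\beta=0$ and
$$
\int_X\chi^2|d\beta|^2=-\int_Xd\chi^2\wedge\beta\wedge*d\beta\le C\sup|d\chi|\,\|\chi\,d\beta\|_{L^2}\|\beta\|_{L^2}.
$$
Thus $d\beta=0$, that is $u\theta=0$.
\end{proof}

\begin{theorem}\label{thm:trace}
Let $(X^{4k},J,\omega)$ be locally conformally almost-K\"ahler. If $\omega$ is complete and Gauduchon, then $\cH^{k,k}_{\delbar}=\C\,\omega^k\oplus\cH^{k,k}_0$ when $d\omega=0$ and the volume is finite, and $\cH^{k,k}_{\delbar}=\cH^{k,k}_0$ otherwise. If $X$ is compact, then for arbitrary such $\omega$ the codimension of $\cH^{k,k}_0$ in $\cH^{k,k}_{\delbar}$ is $1$ if $\theta$ is exact, and $0$ if it is not.
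\end{theorem}

\begin{proof}
Let $\psi$ be harmonic with $f\not\equiv0$. By Proposition \ref{prop:const}, $f$ is constant and $\theta=0$. Since $f\in L^2$, the volume is finite. Conversely, under these two conditions $\omega^k\in\cH^{k,k}_{\delbar}$. This proves the first statement.

Both spaces are conformally invariant, so on a compact manifold we may take $\omega$ Gauduchon. Then $\theta$ is exact if and only if it is zero.
\end{proof}

\begin{rem}
Neither completeness nor the Gauduchon condition can be dropped. On the unit ball of $\C^n$ the forms $z_n^j\,dz_1\wedge d\bar z_1\wedge\dots\wedge dz_k\wedge d\bar z_k$, $j\ge0$, are harmonic and linearly independent modulo $\cH^{k,k}_0$. This holds for the flat metric, which is Gauduchon, and for the conformal real hyperbolic metric, which is complete.

For $k=1$ the constancy of $f$ does not require $d\theta=0$. Hence on every complete Gauduchon $4$-manifold of infinite volume, the $\delbar$-harmonic $(1,1)$-forms are exactly the anti-self-dual $L^2$-harmonic forms. By conformal invariance, this applies to any infinite covering of any compact almost-Hermitian $4$-manifold.
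\end{rem}

\section{$h^{p,q}_{\delbar}$ for generic almost-complex structures}

From now on $X$ is compact and $\omega$ is a fixed non-degenerate $2$-form. The elements of $\cJ(\omega)$ are the sections of a bundle $Z\to X$ with fibre $\mathrm{Sp}(2n,\R)/\mathrm U(n)$. The exponential map along one section identifies $Z$ with a real vector bundle, whose rank we call $a$. Note that a countable union of subsets of infinite codimension has infinite codimension.

Let $E\to Z$ be a fibre bundle with fibres of real dimension $e\ge0$, so that a local section of $E\to X$ is a pair $(J,v)$. Let $F(J,v)=0$ be a first order, possibly non-linear, system of differential equations. We call a local solution \emph{overdetermined at $x$} if, for some $\xi\in T^*_xX$, the symbol of the linearization of $F$ with respect to \emph{both} $J$ and $v$ has real rank at least $e+1$.

\begin{lemma}\label{lem:count}
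The set of $J\in\cJ(\omega)$ which near some point $x$ are part of a solution overdetermined at $x$ has infinite codimension.
\end{lemma}

\begin{proof}
Put $m=2n$. Cover $E$ by countably many charts $(x,u,v)\in\R^m\times\R^a\times\R^e$, where $u$ are linear coordinates on the fibres of $Z$. The rank condition is open in $\xi$, so after one of countably many linear changes of $x$ we may assume $\xi=dx_1$. Then there are $e+1$ equations $F'$ of the system, and $e+1$ components $w$ of $(u,v)$, such that the matrix $\del F'/\del(\del_1w)$ is invertible at the point. There are countably many such choices, and it suffices to treat one.

Let $M_r$ be the set of $r$-jets of $(u,v)$, with their base points, at which this matrix is invertible and the total derivatives $D^\beta F'$ vanish for all $|\beta|\le r-1$. Order the multi-indices first by $|\beta|$ and then by $\beta_1$. The Jacobian of the functions $D^\beta F'$ with respect to the variables $\del^\beta\del_1w$ is then block triangular, with the above matrix in each diagonal block. So $M_r$ is a manifold and, with $N_r=\binom{m+r}{m}$,
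$$
\dim M_r=m+(a+e)N_r-(e+1)N_{r-1}=m+aN_r-\frac{r-em}{r+m}\,N_r .
$$
Given a compact manifold $T$, we can thus fix $r$ with $\dim M_r+\dim T<aN_r$.

Let $K\subset M_r$ be compact. Consider the families $(u_t)_{t\in T}$ such that no $r$-jet of any $u_t$ is the $u$-component of a point of $K$. They form an open set. Since $M_r$ is $\sigma$-compact, it remains to show that this set is dense.

Take a function $\chi$ supported in the chart and equal to $1$ near the base points of $K$. Replace a given family $u_t$ by $u_t+\chi P$, where $P$ lies in the $aN_r$-dimensional space of $\R^a$-valued polynomials of degree at most $r$. For $(y,t)\in M_r\times T$ there is exactly one $P$ such that $u_t+P$ has the jet prescribed by $y$, and it depends smoothly on $(y,t)$. These polynomials form a null set. Any $P$ outside it gives a family of the required kind, and $P$ can be arbitrarily small.
\end{proof}

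To compute symbols, fix $J$ and a local coframe of $(1,0)$-forms with $\omega=\frac i2\sum\varphi^j\wedge\bar\varphi^j$. Throughout, $S$ denotes a derivation of the exterior algebra of the form
$$
S\varphi^j=\sum_lS_{jl}\,\bar\varphi^l,\qquad S\bar\varphi^j=0,\qquad S_{jl}=S_{lj},
$$
and $\bar S$ denotes its conjugate. The symmetry means that $S\omega=0$, so these derivations form a complex vector bundle. The real automorphism $G_t=\exp t(S+\bar S)$ fixes $\omega$. It defines a compatible structure $J_t$ whose $(p,q)$-forms are $G_t\Lambda^{p,q}$, and this identifies the derivations $S$ with the vertical tangent vectors of $Z$.

The derivative of $G_t^{-1}dG_t$ at $t=0$ is $[d,S+\bar S]$. Separating bidegrees, for $\psi_t=G_t(\psi+t\dot\psi)$ we get
\begin{equation}\label{eq:var}
\begin{aligned}
\tfrac{d}{dt}\big|_{0}\,G_t^{-1}\delbar_t\psi_t&=\delbar\dot\psi+[\del,S]\psi+[\bar\mu,\bar S]\psi,\\
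\tfrac{d}{dt}\big|_{0}\,G_t^{-1}\bar\mu_tG_t&=[\delbar,S].
\end{aligned}
\end{equation}
We write real covectors as $\xi=z+\bar z$, with $z\in\Lambda^{1,0}$. The symbol of the equation $\delbar\psi=0$ is therefore
\begin{equation}\label{eq:symbol}
(S,\dot\psi)\longmapsto\bar z\wedge\dot\psi+z\wedge S\psi .
\end{equation}
Let $\C[\omega]$ denote the span of the powers of $\omega$ at a point.

\begin{lemma}\label{lem:alg}
Let $\psi\in\Lambda^{p,q}_x$, with $p\ge q$ and $\psi\notin\C[\omega]$. Then $S\psi\ne0$ for some $S$. If $q\le n-2$, then $\bar z\wedge z\wedge S\psi\ne0$ for some $S$ and $z$.
\end{lemma}

\begin{proof}
Suppose that $S$ is given by the identity matrix in some coframe as above. Then $\bar S$ is the adjoint of $S$, and $[S,\bar S]=q-p$ on $\Lambda^{p,q}$. So
$$
|S\psi|^2=|\bar S\psi|^2+(p-q)|\psi|^2 .
$$
Such $S$ span the space of all $S$, since $\mathrm U(n)$ acts irreducibly on it. Hence, if every $S$ kills $\psi$, so does every $\bar S$. These derivations generate $\mathfrak{sp}(2n,\C)$, whose invariants are $\C[\omega]$. This proves the first claim.

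If $q\le n-2$, both degrees of $S\psi\in\Lambda^{p-1,q+1}$ are less than $n$. So $S\psi\neq0$ implies $\bar w\wedge z\wedge S\psi\ne0$ for some $z,w\in\Lambda^{1,0}$. By polarization we can take $w=z$.
\end{proof}

\begin{prop}\label{prop:main}
For $J$ outside a set of infinite codimension the following hold.
\begin{enumerate}
\item If $p\ge q$ and $q\le n-2$, every local solution $\psi$ of \eqref{eq:harm}, for any $\Phi>0$, lies pointwise in $\C[\omega]$.
\item If $n\ge3$, every local real $(1,1)$-form with $\delbar\psi=0$ is pointwise a multiple of $\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:count} it suffices to show that a solution is overdetermined wherever $\psi\notin\C[\omega]$. At such a point choose $z$ by Lemma \ref{lem:alg}. The product of \eqref{eq:symbol} with $\bar z$ is $\bar z\wedge z\wedge S\psi$. This does not involve $\dot\psi$, and it is a non-zero complex linear function of $S$. So the real rank of the full symbol exceeds by at least $2$ the rank of its restriction to the variable $\dot\psi$.

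In (1) we take $v=(\psi,\Phi)$, so $e=\dim_\R\Lambda^{p,q}+1$. The restriction is $\dot\psi\mapsto(\bar z\wedge\dot\psi,\ \Phi^{n-p-q}z\wedge*\dot\psi)$, which is injective by ellipticity of $\Delta_{\delbar}$.

In (2) we take $v=\psi$, so $e=n^2$. The restriction is $\dot\psi\mapsto\bar z\wedge\dot\psi$ on real $(1,1)$-forms, with kernel $\R\,iz\wedge\bar z$.

In both cases the restriction has rank $e-1$, so the full rank is at least $e+1$.
\end{proof}

This argument fails in bidegree $(0,1)$, where $S\psi=0$. There we use the additional equation coming from $\delbar^2\neq0$.

\begin{prop}\label{prop:01}
Let $n\ge3$. For $J$ outside a set of infinite codimension, \eqref{eq:harm} has no non-zero local solution of type $(0,1)$, for any $\Phi>0$.
\end{prop}

\begin{proof}
Let $N_J$ be the trace-free part of the $\Lambda^{0,3}$-valued sesquilinear form $(w,z)\mapsto\bar z\wedge\bar\mu w$ on $\Lambda^{1,0}$. The equation $N_J=0$ is a first order system in $J$, with $e=0$. By \eqref{eq:var}, its symbol evaluated on orthogonal $w,z$ is $\bar z\wedge\xi^{0,1}\wedge Sw$. This is non-zero for $w=\varphi^1$, $z=\varphi^2$, $\xi^{0,1}=\bar\varphi^3$ and $S_{jl}=\delta_{jl}$. By Lemma \ref{lem:count}, outside a set of infinite codimension $N_J\ne0$ on a dense subset of $X$.

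A $(0,1)$-form $\alpha$ has $\bar\mu\alpha=0$, so $\delbar^2\alpha=-\bar\mu\del\alpha$. Using also \eqref{eq:weil}, a solution of \eqref{eq:harm} solves the first order system
\begin{equation}\label{eq:sys01}
\delbar\alpha=0,\qquad d(\Phi^{n-1}\alpha\wedge\omega^{n-1})=0,\qquad -\bar\mu\del\alpha=0 .
\end{equation}
Here $v=(\alpha,\Phi)$ and $e=2n+1$. By Lemma \ref{lem:count}, it suffices to show that it is overdetermined wherever $\alpha\ne0$ and $N_J\ne0$.

We keep $\Phi$ fixed and put $\rho=\bar S\alpha\in\Lambda^{1,0}$. By \eqref{eq:var}, the linearization of the first equation is
\begin{equation}\label{eq:lin01}
\delbar\dot\alpha+\bar\mu\rho-S\del\alpha .
\end{equation}
The third equation is $\delbar$ of the first. So its linearization at a solution is $\delbar$ of \eqref{eq:lin01}, namely $-\bar\mu\del\dot\alpha+\delbar(\bar\mu\rho-S\del\alpha)$. Up to a positive factor in the second, the three symbols are thus
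$$
\bar z\wedge\dot\alpha,\qquad \xi\wedge(\dot\alpha+\rho)\wedge\omega^{n-1},\qquad -\bar\mu(z\wedge\dot\alpha)+\bar z\wedge(\bar\mu\rho-S\del\alpha).
$$
For $z\ne0$ the first two are jointly injective in $\dot\alpha$, so they have rank at least $2n$. They vanish on the pairs $(S,h\bar z)$ with $h=\langle\rho,z\rangle/|z|^2$. On these pairs the third symbol equals
$$
\tau_z(S)=\bar z\wedge\big(\bar\mu\rho-h\,\bar\mu z-S\del\alpha\big).
$$
It remains to find $z$ for which $\tau_z$ has real rank at least $2$.

Since $N_J\ne0$, there is a linear functional $\lambda$ on $\Lambda^{0,3}$ such that $Q(w,z):=\lambda(\bar z\wedge\bar\mu w)$ is not a multiple of $\langle w,z\rangle$. Fix $S$ with $\rho\ne0$. For $c\in\C$ we have
$$
\lambda\big(\tau_z(cS)\big)=\bar c\,\frac{P(z)}{|z|^2}-c\,R(z),
$$
where
$$
P(z)=|z|^2Q(\rho,z)-\langle\rho,z\rangle\,Q(z,z),\qquad R(z)=\lambda(\bar z\wedge S\del\alpha).
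$$
This real linear map of $\C$ is invertible unless $|P|^2=|z|^4|R|^2$. Suppose that equality holds for all $z$, and regard both sides as complex polynomials in the $2n$ real coordinates of $z$. The real polynomial $|z|^2$ is irreducible over $\C$ and divides $P\bar P$. So it divides $P$, hence $\langle\rho,z\rangle Q(z,z)$, hence $Q(z,z)$. By polarization $Q$ is a multiple of the Hermitian product, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nu}
If $\nu\not\equiv0$, the set of $J$ with $\nu^{2,1}\equiv0$ has infinite codimension.
\end{lemma}

\begin{proof}
Fix a connection $\nabla$ on $X$. Such a $J$ solves the first order system $\nabla(\nu^{2,1})=0$, with $e=0$. Since $\nu=\nu^{3,0}+\nu^{0,3}$, the variation of $\nu^{2,1}$ is $-S\nu^{3,0}$, and the symbol is $S\mapsto-\xi\otimes S\nu^{3,0}$. By Lemma \ref{lem:alg} it is non-zero wherever $\nu\ne0$, so Lemma \ref{lem:count} applies.
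\end{proof}

We can now prove Theorem \ref{B}.

\begin{theorem}\label{thm:generic}
Let $n\ge3$, and let $J$ lie outside the exceptional sets of Propositions \ref{prop:main} and \ref{prop:01} and Lemma \ref{lem:nu}. Then every locally conformally almost-K\"ahler metric on $(X,J)$ is conformal to $\omega$.

For every metric conformal to $\omega$, we have $h^{p,q}_{\delbar}=0$ if $p\ne q$. For $0<p<n$, we have $h^{p,p}_{\delbar}=1$ if the metric is almost-K\"ahler, or if $2p=n$ and it is globally conformally almost-K\"ahler. Otherwise $h^{p,p}_{\delbar}=0$.
\end{theorem}

\begin{proof}
The first statement follows from Proposition \ref{prop:main}(2), applied to the local almost-K\"ahler forms. For the rest, we rename the given conformal metric $\omega$; this only rescales $\nu$.

Every harmonic form lies pointwise in $\C[\omega]$. Indeed, by duality we may assume $p\ge q$. If $q\le n-2$, we apply Proposition \ref{prop:main}(1). The remaining bidegrees $(n,n)$, $(n-1,n-1)$ and $(n,n-1)$ are dual to $(0,0)$, $(1,1)$ and $(0,1)$. The first two are covered by the same proposition, as $n\ge3$, and the last by Proposition \ref{prop:01}. In particular $h^{p,q}_{\delbar}=0$ for $p\ne q$.

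Let now $0<p<n$, and let $f\omega^p\not\equiv0$ be harmonic. The equations $\delbar(f\omega^p)=0$ and $\del(f\omega^{n-p})=0$ read
\begin{align*}
(df+pf\theta)^{0,1}\wedge\omega^p+pf\,\nu^{1,2}\wedge\omega^{p-1}&=0,\\
(df+(n-p)f\theta)^{1,0}\wedge\omega^{n-p}+(n-p)f\,\nu^{2,1}\wedge\omega^{n-p-1}&=0.
\end{align*}
By uniqueness of the Lefschetz decomposition, each of the four terms vanishes. The first terms give
\begin{equation}\label{eq:df}
df=-f\big(p\,\theta^{0,1}+(n-p)\,\theta^{1,0}\big).
\end{equation}
This is a linear ordinary differential equation along any curve, so $f$ has no zeros and is unique up to a constant factor. One of $p-1$ and $n-p-1$ is at most $n-3$, so the second terms give $\nu^{2,1}\equiv0$. By the choice of $J$, we get $\nu\equiv0$.

The real part of \eqref{eq:df}, divided by $f$, is $d\log|f|=-\frac n2\theta$. Thus $\theta=d\phi$ is exact. Now \eqref{eq:df} says that $\delbar(e^{p\phi}f)=0$ and $\del(e^{(n-p)\phi}f)=0$. Both functions are therefore constant, whence $(n-2p)\,d\phi=0$.

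Conversely, if $\nu=0$, $\theta=d\phi$ and $(n-2p)\,d\phi=0$, then $e^{-p\phi}\omega^p$ is harmonic.
\end{proof}

\section{The Hodge diamond of generic $4$-dimensional structures}

For $n=2$, Proposition \ref{prop:main} says nothing about the bidegrees $(0,1)$, $(1,1)$ and $(2,1)$, and we argue globally. The functions $J\mapsto h^{p,q}_{\delbar}$ are upper semicontinuous on $\cJ(\omega)$. So the set $\mathcal U$ of structures near which all of them are constant is open and dense.

We use the following standard fact. If $D_t$ is a smooth family of Fredholm operators whose kernels have constant dimension, then the kernels vary smoothly, and therefore
\begin{equation}\label{eq:fred}
\dot D_0(\operatorname{Ker}D_0)\subset\operatorname{Im}D_0 .
\end{equation}

\begin{theorem}\label{thm:dim4}
Let $n=2$ and $J\in\mathcal U$. Then
\begin{enumerate}
\item $h^{1,0}_{\delbar}=h^{2,0}_{\delbar}=0$;
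\item $h^{0,1}_{\delbar}=\max\{0,\frac12(1+b_1-b_+)\}$;
\item $h^{1,1}_{\delbar}=b_-+1$ if $\theta$ is exact or $b_1=0$, and $h^{1,1}_{\delbar}=b_-$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:main}(1) this holds on a dense set, and hence on $\mathcal U$.

\smallskip
(2) The space $\cH^{0,1}_{\delbar}$ is the kernel of
$$
D\alpha=\big(\delbar\alpha,\ d(\alpha\wedge\omega)\big),
$$
which takes values in the sum of $A^{0,2}$ and the space of exact $4$-forms. By the Atiyah--Singer theorem, $\delbar+\delbar^*:A^{0,1}\to A^{0,2}\oplus A^{0,0}$ has index $-\frac12(1-b_1+b_+)$. Passing to exact $4$-forms raises the index by one, so $D$ has index $\frac12(1+b_1-b_+)$. We must show that $D$ is injective or surjective.

Suppose it is neither. Take $0\ne\alpha\in\operatorname{Ker}D$. A non-zero element of the cokernel is a pair $(\sigma,f)\in A^{2,0}\oplus A^{0,0}$, not of the form $(0,\text{constant})$, such that for all $\beta\in A^{0,1}$
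$$
0=\int_Xd\beta\wedge\sigma+f\,d(\beta\wedge\omega)=\int_X\beta\wedge\Xi,\qquad\Xi:=d\sigma+df\wedge\omega .
$$
Thus $\Xi^{2,1}=0$, which is a system of Dirac type. Vary $J$ along $S$, and identify bundles by $G_t$. By \eqref{eq:lin01}, $\dot D\alpha=(\bar\mu\bar S\alpha-S\del\alpha,\ d(\bar S\alpha\wedge\omega))$. So \eqref{eq:fred} gives
$$
\int_X\bar S\alpha\wedge\Xi-\int_X(S\del\alpha)\wedge\sigma=0\qquad\text{for all }S.
$$
The first integral is antilinear in $S$ and the second is linear. Multiplying $S$ by arbitrary complex functions, we see that both integrands vanish pointwise.

By unique continuation $\alpha\ne0$ on a dense set, and there $\bar S\alpha$ is an arbitrary $(1,0)$-form. Hence $\Xi=0$. If $\sigma$ vanished on a ball, $f$ would equal a constant $c$ there, and unique continuation would give $(\sigma,f-c)\equiv0$. So $\sigma\ne0$ on a dense set, and $S\del\alpha=0$ for all $S$. By Lemma \ref{lem:alg}, $\del\alpha$ is pointwise a multiple of $\omega$.

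Then $d\alpha=\mu\alpha+\del\alpha$ is self-dual, so $\|d\alpha\|^2=\int d\alpha\wedge d\bar\alpha=0$. Thus $0\ne\bar\alpha\in\cH^{1,0}_{\delbar}$, contradicting (1).

\smallskip
(3) By Lemma \ref{lem:trace}, $\cH^{1,1}_{\delbar}$ is the kernel of the elliptic operator
$$
D(f,\gamma)=i*(df+f\theta)-d\gamma=(\zeta^{1,0}-\zeta^{0,1})\wedge\omega-d\gamma,\qquad\zeta=df+f\theta,
$$
defined on functions and anti-self-dual forms. Dropping the term $f\theta$ and using Hodge theory, we see that its index is $1+b_--b_1$. By \cite{holt}, $h^{1,1}_{\delbar}\in\{b_-,b_-+1\}$. This settles the case $b_1=0$. The case of exact $\theta$ is part of \eqref{eq:TT}.

Suppose that $b_1>0$ and $h^{1,1}_{\delbar}=b_-+1$. We show that $\theta$ is exact. The kernel contains some $(f,\gamma)$ with $f\not\equiv0$. We may take $f$ real, since $(\bar f,-\bar\gamma)$ is also in the kernel.

The cokernel has dimension $b_1>0$. It consists of the $1$-forms $\beta$ with $\int\beta\wedge D(\cdot,\cdot)=0$. This means that $d\beta$ is self-dual, hence zero, and that $d^*\beta+\langle\beta,\theta\rangle=0$. Choose a real solution $\beta\not\equiv0$. By unique continuation it is non-zero on a dense set.

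Along $J_t$ the form $\zeta$ is fixed, and the derivative of $\zeta^{1,0}-\zeta^{0,1}$ is $2(S\zeta-\bar S\zeta)$. The derivative of $d(G_t\gamma)$ is exact, so it pairs to zero with $\beta$. Now \eqref{eq:fred} gives
$$
\int_X\beta\wedge(S\zeta-\bar S\zeta)\wedge\omega=0\qquad\text{for all }S.
$$
As before, $\beta\wedge S\zeta\wedge\omega=0$ pointwise. Where $\zeta\ne0$, the form $S\zeta$ is an arbitrary $(0,1)$-form, which forces $\beta=0$. Hence $\zeta\equiv0$, that is $df=-f\theta$. So $f$ has no zeros and $\theta=-d\log|f|$.
\end{proof}

Theorem \ref{C} follows by duality.

\section{Explicit constructions on nilmanifolds}\label{sec:examples}

Let $t,x_2,y_2,\dots,x_n,y_n$ be coordinates on $\R^{2n-1}/\Z^{2n-1}$, and put $\Omega=\sum_{j\ge2}dx_j\wedge dy_j$. For $\varepsilon\in\{0,1\}$, let $X_\varepsilon$ be a principal $\R/\Z$-bundle over this torus, with a connection form $\eta$ such that
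$$
d\eta=-\Omega-\varepsilon\,dt\wedge dx_2 .
$$
The form $\omega=dt\wedge\eta+\Omega$ is non-degenerate and satisfies $d\omega=dt\wedge\omega$. Since $dt$ has no zeros, it is not exact. So $\omega$ is strictly locally conformally symplectic.

For $s>0$ we define $J_s\in\cJ(\omega)$ by the $(1,0)$-forms
$$
\varphi^1=s^{-1}dt+is\,\eta,\qquad\varphi^j=s^{-1}dx_j+is\,dy_j\quad(j\ge2).
$$
We abbreviate $\varphi^{j\bar j}=\varphi^j\wedge\bar\varphi^j$ and use multi-index notation. Then $\omega=\frac i2\sum\varphi^{j\bar j}$, and
$$
d\varphi^1=-is\,(\Omega+\varepsilon\,dt\wedge dx_2),\qquad d\varphi^j=0\quad(j\ge2).
$$

\begin{ex}
Let $\varepsilon=0$. Then $J_s$ is integrable, and we obtain a well-known Vaisman nilmanifold (cf. \cite{tsukada} for the harmonic forms of Vaisman manifolds). A monomial in the $\varphi^j,\bar\varphi^j$ is closed if it does not involve the index $1$, or if it involves each of the indices $2,\dots,n$.

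For $p+q\le n$, split $\{n-p-q+1,\dots,n\}$ into disjoint sets $I,K$ with $p$ and $q$ elements. Then $\varphi^I\wedge\bar\varphi^K$ and its Hodge dual are monomials of this kind. By duality, $h^{p,q}_{\delbar}\ge1$ for all $p,q$. For $n\ge3$, Theorem \ref{B} gives the generic value $0$ in every bidegree other than $(0,0)$ and $(n,n)$.

For $n=2$, both $\bar\varphi^1$ and $\bar\varphi^2$ are harmonic, so $h^{0,1}_{\delbar}=h^{2,1}_{\delbar}\ge2$. Since $b_1=3$ and $b_+=2$, the generic value in Theorem \ref{C} is $1$. The generic value of the other off-diagonal numbers is $0$.

Similarly, the flat K\"ahler torus has $h^{p,q}_{\delbar}=\binom np\binom nq$. This exceeds the generic value except in the bidegrees $(0,0)$, $(n,n)$ and, for $n=2$, $(1,1)$. The first part of Theorem \ref{D} follows.
\end{ex}

\begin{ex}
Let $\varepsilon=1$, $q\ge1$ and $p+q\le n-1$. Choose disjoint sets $I,K\subset\{3,\dots,n\}$ with $p$ and $q-1$ elements. For $(l,m)\in\Z^2\setminus\{0\}$ put
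$$
u=e^{2\pi i(lt+mx_2)},\qquad\psi_{l,m}=u\,(m\bar\varphi^1-l\bar\varphi^2)\wedge\varphi^I\wedge\bar\varphi^K .
$$
We have
$$
du=\pi is\,u\,\big(l(\varphi^1+\bar\varphi^1)+m(\varphi^2+\bar\varphi^2)\big),\qquad\delbar\bar\varphi^1=\tfrac{i}{4}s^3\,\bar\varphi^1\wedge\bar\varphi^2 .
$$
Therefore
$$
\delbar\psi_{l,m}=\pi is\,u\Big(\frac{s^2m}{4\pi}-l^2-m^2\Big)\,\bar\varphi^1\wedge\bar\varphi^2\wedge\varphi^I\wedge\bar\varphi^K .
$$
The form $\psi_{l,m}$ is primitive. By \eqref{eq:weil}, $*\psi_{l,m}$ is a constant multiple of
$$
u\,\big(m\,\bar\varphi^1\wedge\varphi^{2\bar2}-l\,\varphi^{1\bar1}\wedge\bar\varphi^2\big)\wedge\tau,
$$
where $\tau$ is a monomial involving exactly the indices $3,\dots,n$. By the structure equations, $\bar\varphi^1\wedge\varphi^{2\bar2}\wedge\tau$ and $\varphi^{1\bar1}\wedge\bar\varphi^2\wedge\tau$ are closed. The product of $du$ with the bracket is a multiple of $lm-ml=0$. So $d*\psi_{l,m}=0$.

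Take $s^2=8\pi R$. Then $\psi_{l,m}$ is harmonic whenever $l^2+(m-R)^2=R^2$. For $R=5^j$ this circle contains $4(2j+1)$ lattice points, one of which is the origin. The corresponding forms are linearly independent, so
$$
h^{p,q}_{\delbar}\ge8j+3 .
$$
This completes the proof of Theorem \ref{D}.
\end{ex}

\begin{rem}
For $n\ge3$ the last example includes the bidegree $(1,1)$. So in dimension at least $6$ there is not even a topological upper bound for $h^{1,1}_{\delbar}$ of strictly locally conformally almost-K\"ahler metrics. The example does not reach the middle degree. For $k\ge2$ we have shown that $h^{k,k}_{\delbar}$ of such metrics can vary on a fixed $4k$-manifold, but we do not know whether it can be unbounded.
\end{rem}

\begin{thebibliography}{99}

\bibitem{anghel} N. Anghel, Generic vanishing for harmonic spinors of twisted Dirac operators, \emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 3555--3561.

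\bibitem{aronszajn} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, \emph{J. Math. Pures Appl.} \textbf{36} (1957), 235--249.

\bibitem{CTT} A. Cattaneo, N. Tardini, A. Tomassini, Primitive decompositions of Dolbeault harmonic forms on compact almost-K\"ahler manifolds, arXiv:2201.09273.

\bibitem{gaffney} M. P. Gaffney, A special Stokes's theorem for complete Riemannian manifolds, \emph{Ann. of Math.} \textbf{60} (1954), 140--145.

\bibitem{gauduchon} P. Gauduchon, Le th\'eor\`eme de l'excentricit\'e nulle, \emph{C. R. Acad. Sci. Paris S\'er. A-B} \textbf{285} (1977), A387--A390.

\bibitem{hind-tomassini} R. Hind, A. Tomassini, On $L_2$-cohomology of almost Hermitian manifolds, arXiv:1708.06316.

\bibitem{hirzebruch} F. Hirzebruch, Some problems on differentiable and complex manifolds, \emph{Ann. of Math.} \textbf{60} (1954), 213--236.

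\bibitem{holt} T. Holt, Bott-Chern and $\delbar$ harmonic forms on almost Hermitian 4-manifolds, arXiv:2111.00518.

\bibitem{holt-piovani} T. Holt, R. Piovani, Primitive decomposition of Bott-Chern and Dolbeault harmonic $(k,k)$-forms on compact almost K\"ahler manifolds, arXiv:2206.05919.

\bibitem{holt-zhang} T. Holt, W. Zhang, Harmonic forms on the Kodaira-Thurston manifold, \emph{Adv. Math.} \textbf{400} (2022), 108277.

\bibitem{kruglikov-matveev} B. Kruglikov, V. S. Matveev, The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta, \emph{Nonlinearity} \textbf{29} (2016), 1755--1768.

\bibitem{maier} S. Maier, Generic metrics and connections on Spin- and Spin$^c$-manifolds, \emph{Comm. Math. Phys.} \textbf{188} (1997), 407--437.

\bibitem{piovani-tomassini} R. Piovani, A. Tomassini, On the dimension of Dolbeault harmonic $(1,1)$-forms on almost Hermitian 4-manifolds, arXiv:2201.12080.

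\bibitem{TWZZ} Q. Tan, H. Wang, Y. Zhang, P. Zhu, On cohomology of almost complex 4-manifolds, arXiv:1112.0768.

\bibitem{TT} N. Tardini, A. Tomassini, $\delbar$-Harmonic forms on $4$-dimensional almost-Hermitian manifolds, arXiv:2104.10594.

\bibitem{tsukada} K. Tsukada, Holomorphic forms and holomorphic vector fields on compact generalized Hopf manifolds, \emph{Compositio Math.} \textbf{93} (1994), 1--22.

\bibitem{weil} A. Weil, \emph{Introduction \`a l'\'etude des vari\'et\'es k\"ahl\'eriennes}, Hermann, Paris, 1958.

\bibitem{zhang} W. Zhang, Almost complex Hodge theory, arXiv:2203.09274.

\end{thebibliography}

\end{document}
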